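\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\eps{\varepsilon}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\tp{T^{\mathrm p}}
\newcommand\ts{T^{\mathrm s}}
\newcommand\tps{T^{\mathrm{ps}}}
\newcommand\tx{T^{*}}
\newcommand\logq{\log_Q}
\newcommand\cM{\mathcal M}

\begin{document}

\title[The largest triangular submatrix: a short proof]
{The size of the largest triangular submatrix of a random matrix: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
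Izhakian, Janson and Rhodes showed that the largest triangular submatrix of a
random $n\times n$ matrix has size asymptotic to $(2+\sqrt2)\log_Q n$, where
$1/Q$ is the probability of a zero entry, and that the same holds for the
superboolean rank. We give a short proof of all four versions of their theorem.
Each row and each column of the submatrix is chosen from an interval of its
own. After completing one square, the second moment is then bounded by a
product of identical factors.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $X=(x_{ij})_{i,j=1}^n$ have independent entries with a common distribution
that does not depend on $n$. Suppose that $p_0=\P(x_{ij}=0)$ and
$p_1=\P(x_{ij}=1)$ are both positive; values other than $0$ and $1$ are allowed.
This note gives a short, self-contained proof of the theorem of Izhakian,
Janson and Rhodes \cite{IJR} on the largest triangular submatrix of $X$.
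We use their terminology.

\begin{definitions}
(i) Distinct row indices $r_1,\dots,r_k$ and distinct column indices
$t_1,\dots,t_k$ determine a \emph{permuted submatrix} $(x_{r_it_j})_{i,j=1}^k$
of \emph{size} $k$. It is a \emph{submatrix} if both sequences are increasing.

(ii) A square matrix $(a_{ij})$ is \emph{triangular} if $a_{ij}=0$ for all
$i<j$, and \emph{special triangular} if moreover $a_{ii}=1$ for all $i$.
\end{definitions}

Write $T_n$ and $\ts_n$ for the largest sizes of a triangular and of a special
triangular submatrix of $X$, with the value $0$ if there is none. Write $\tp_n$
and $\tps_n$ for the corresponding maxima over permuted submatrices. If $\tx_n$
denotes any of these four variables, then
\begin{equation}\label{order}
 \ts_n\le\tx_n\le\tp_n.
\end{equation}
The question has an algebraic origin: for a boolean or superboolean matrix,
$\tps_n$ is the superboolean rank. See \cite{IJR} for this background.

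\begin{theorem}[Izhakian, Janson and Rhodes]\label{T1}
Put $Q=1/p_0$. For each of the four choices of $\tx_n$,
\[
 \tx_n/\logq n\longrightarrow 2+\sqrt2
 \qquad\text{in probability as } n\to\infty.
\]
\end{theorem}

In view of \eqref{order}, we need an upper bound for $\tp_n$ and a lower bound
for $\ts_n$. These occupy Sections \ref{Supper} and \ref{Slower}. The only
probabilistic tools are the union bound and the Cauchy--Schwarz inequality.

\begin{remark}
The upper bound is the easy half, and our proof of it is that of \cite{IJR},
with the parameter chosen as in \cite{KKS}. The simplification is in the lower
bound. In \cite{IJR} this has three stages. First a block version of the upper
right corner of the triangle is found by the second moment method, which
requires an optimization over the overlaps in all the blocks. The corner is
then trimmed. Finally it is extended to a triangle by a second probabilistic
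argument.

The closest later work known to us is that of Kalinowski, Kam\v{c}ev and
Sudakov \cite[Section 3]{KKS}, who met the same pattern and the same constant
in determining the zero forcing number of $G(n,p)$. They also allow $p\to0$,
which we do not consider. They apply the second moment method to the whole
triangle, as we shall, and so need no extension step. However, they count
arbitrary sequences of rows and columns. A row shared by two copies may
therefore have different positions in them, and the triangle obtained is a
permuted one, corresponding to $\tps_n$ rather than to $\ts_n$.

We use a partition into intervals, as \cite{IJR} does. But instead of taking
many rows from each of a bounded number of intervals, we take one row from each
of $k$ intervals, and likewise for columns. The rows and columns are then
automatically in order, a shared entry has the same position in both copies,
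and the sum over overlaps is bounded by the single product \eqref{product}.
No block matrices, trimming, extension or division of the overlaps into cases
are needed.

Counting copies with one vertex in each class of a partition is a standard
device. So is the principle that the densest part of a pattern decides whether
the pattern appears; for fixed subgraphs of $G(n,p)$ this is a theorem of
Bollob\'as \cite{Boll}, and \cite[Section 3.1]{JLR} gives a second moment proof.
That the critical part of a triangle is a corner underlies both \cite{IJR} and
\cite{KKS}. Lemma~\ref{Ldensity} is a convenient form of this fact.
\end{remark}

\begin{remark}
The proof also gives almost sure convergence, and a few more lines locate $T_n$
and $\ts_n$ up to an additive constant. These questions are raised in Problems
1.6 and 1.4 of the 2011 preprint version of \cite{IJR}. We treat them in Remarks
\ref{Ras} and \ref{Rsecond}, which are not needed for Theorem~\ref{T1}. The
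following part of the latter problem is not settled here.
\end{remark}

\begin{problem}
Determine $\tp_n$ and $\tps_n$ up to an additive constant.
\end{problem}

\subsection{Notation}
We write $[k]=\{1,\dots,k\}$, and w.h.p.\ means with probability tending to $1$
as $n\to\infty$. Throughout,
\[
 c=1-\frac1{\sqrt2}=\frac1{2+\sqrt2}.
\]

\section{Proof of upper bound}\label{Supper}

Let $k\ge1$ and $\ell=\ceil{k/\sqrt2}$. Consider the corner of a $k\times k$
matrix formed by its first $\ell$ rows and its last $\ell$ columns. A position
$(i,j)$ in this corner lies above the diagonal unless $k-\ell<j\le i\le\ell$.
Hence triangularity prescribes
\[
 N=\ell^2-\binom{2\ell-k+1}{2}=(\sqrt2-1)k^2+O(k)=2\ell\bigl(ck+O(1)\bigr)
\]
zeros in the corner, where the implied constants are absolute.

If $\tp_n\ge k$, then $X$ has a triangular permuted submatrix of size exactly
$k$, and thus a permuted submatrix of size $\ell$ with zeros in these $N$
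positions. There are at most $n^{2\ell}$ candidates for the latter, so
\begin{equation}\label{upper}
 \P(\tp_n\ge k)\le n^{2\ell}Q^{-N}=\bigl(nQ^{-ck+O(1)}\bigr)^{2\ell}.
\end{equation}
Fix $\eps>0$ and take $k=\ceil{(1+\eps)c^{-1}\logq n}$. Then
$Q^{ck}\ge n^{1+\eps}$, and the right side of \eqref{upper} is $O(n^{-\eps})$.
Therefore $\tp_n<(1+\eps)(2+\sqrt2)\logq n$ w.h.p. \qed

\section{Proof of lower bound}\label{Slower}

The corner used above has about $ck$ prescribed zeros for each of its $2\ell$
rows and columns. The first of our two lemmas says that no part of the triangle
is denser than this, and the second turns that into a probability estimate.
For $A,B\subseteq[k]$, let
\[
 \nu(A,B)=\bigl|\{(i,j)\in A\times B: i<j\}\bigr|.
\]

\begin{lemma}\label{Ldensity}
For all $A,B\subseteq[k]$, we have $\nu(A,B)\le ck\,(|A|+|B|)$.
\end{lemma}

\begin{lemma}\label{Lmoment}
For all integers $1\le k\le n$,
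\[
 \P(\ts_n<k)\le\frac{4k^2Q^{ck}}{p_1n}.
\]
\end{lemma}

\begin{proof}[Proof of lower bound in Theorem~\ref{T1}]
Fix $0<\eps<1$ and take $k=\floor{(1-\eps)c^{-1}\logq n}$. Then
$Q^{ck}\le n^{1-\eps}$, so Lemma~\ref{Lmoment} gives
\[
 \P(\ts_n<k)=O(n^{-\eps}\log^2n)\to0.
\]
Thus $\ts_n>(1-\eps)(2+\sqrt2)\logq n-1$ w.h.p. Together with \eqref{order} and
Section~\ref{Supper}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ldensity}]
Put $s=|A|+|B|$ and $u=|A\cup B|\le k$, so that $|A\cap B|=s-u$. The set
$A\times B$ contains at most $s^2/4$ pairs $(i,j)$. Among them are the
$(s-u)^2$ pairs with $i,j\in A\cap B$, at least half of which have $i\ge j$.
Hence
\[
 \nu(A,B)\le\frac{s^2}4-\frac{(s-u)^2}2
 =cus-\Bigl(\frac s2-\frac u{\sqrt2}\Bigr)^2\le cks. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lmoment}]
Let $m=\floor{n/k}\ge n/(2k)$, and let $E_i=\{(i-1)m+1,\dots,im\}$ for
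$i\in[k]$. Let $\cM$ be the set of the $m^{2k}$ sequences
\[
 M=(r_1,\dots,r_k;\,t_1,\dots,t_k)\qquad\text{with } r_i,t_i\in E_i
 \text{ for all } i.
\]
Both the $r_i$ and the $t_j$ increase, so $(x_{r_it_j})_{i,j=1}^k$ is a
submatrix of $X$. Let $I_M$ be the indicator that it is special triangular, and
put $Z=\sum_{M\in\cM}I_M$. Then $\E Z=m^{2k}\pi$, where
$\pi=p_0^{k(k-1)/2}p_1^k>0$.

For $M,M'\in\cM$, let $A=\{i:r_i=r_i'\}$ and $B=\{j:t_j=t_j'\}$. Since the
intervals are disjoint, an entry of $X$ that belongs to both submatrices has
the same position in each, and the shared positions are exactly those in
$A\times B$. So the requirements of $M$ and $M'$ never conflict, and they have
$\nu(A,B)$ zeros and $|A\cap B|$ ones in common. With $R=Q^{ck}/p_1$,
Lemma~\ref{Ldensity} gives
\begin{equation}\label{pair}
 \E(I_MI_{M'})=\pi^2Q^{\nu(A,B)}p_1^{-|A\cap B|}\le\pi^2R^{|A|+|B|}.
\end{equation}

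Fix $M$ and sum over $M'$. Each of the $2k$ coordinates of $M'$ has one value
that agrees with $M$, contributing a factor $R$, and $m-1$ other values, each
contributing a factor $1$. Thus
\begin{equation}\label{product}
 \sum_{M'\in\cM}R^{|A|+|B|}=(R+m-1)^{2k}\le m^{2k}e^{2kR/m}.
\end{equation}
Summing over $M$ as well, we get $\E Z^2\le(\E Z)^2e^{2kR/m}$. By the
Cauchy--Schwarz inequality,
\[
 \P(\ts_n\ge k)\ge\P(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}
 \ge1-\frac{2kR}m\ge1-\frac{4k^2Q^{ck}}{p_1n}. \qedhere
\]
\end{proof}

Theorem~\ref{T1} is now fully proved. We close with the two by-products
mentioned in the introduction.

\begin{remark}\label{Ras}
Let $X$ be the upper left $n\times n$ part of one infinite random matrix, so
that $\tx_n$ is non-decreasing in $n$. For each $\eps\in(0,1)$, the two failure
probabilities above are $O(n^{-\eps}\log^2n)$, which is summable along $n=2^j$.
By the Borel--Cantelli lemma, $\tx_n/\logq n\to2+\sqrt2$ almost surely along
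this subsequence. Since $\log2^{j+1}/\log2^j\to1$, monotonicity gives almost
sure convergence of the whole sequence.
\end{remark}

\begin{remark}\label{Rsecond}
Let $h_n=(2+\sqrt2)(\logq n-\logq\logq n)$, so that $Q^{ch_n}=n/\logq n$. There
is a constant $C=C(p_0,p_1)$ such that w.h.p.
\[
 \floor{h_n-C}\le\ts_n\le T_n<\ceil{h_n+C}.
\]

For the last inequality, take $k=\ceil{h_n+C}$. When no permutations are
allowed, the factor $n^{2\ell}$ in \eqref{upper} can be replaced by
$\binom n\ell^2\le(en/\ell)^{2\ell}$. For large $n$ we have $\ell\ge\logq n$,
and hence $\P(T_n\ge k)\le(eQ^{-cC+O(1)})^{2\ell}$. This tends to $0$ if $C$ is
large.

For the first inequality, take $k=\floor{h_n-C}$ in the proof of
Lemma~\ref{Lmoment}. If $C$ and $n$ are large, then $k\le c^{-1}\logq n$ and
$R/m\le2Q^{-cC}/(cp_1)\le1/8$. Write $s=|A|+|B|$. Given $M$, $A$ and $B$, there
are at most $m^{2k-s}$ choices of $M'$. We insert in the equality in
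\eqref{pair} the bound $\nu(A,B)\le s^2/4\le ks/4$ when $s\le k$, and
Lemma~\ref{Ldensity} when $s>k$. This gives
\[
 \frac{\E Z^2}{(\E Z)^2}
 \le\sum_{A,B\subseteq[k]}\frac{Q^{\nu(A,B)}}{(p_1m)^{s}}
 \le\Bigl(1+\frac{Q^{k/4}}{p_1m}\Bigr)^{2k}+4^k8^{-k}.
\]
The right side tends to $1$, because $Q^{k/4}\le n^{1/(4c)}$ and $4c>1$.
Hence $Z>0$ w.h.p.
\end{remark}

\end{document}
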